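\documentclass[pre,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,bm}
\def\vec#1{{\bf #1}}
\def\trace{{\mathrm{Tr}}\,}
\def\var{{\mathrm{Var}}}

\begin{document}

\title{Ring collisions and logarithmic density corrections to the Kolmogorov-Sinai entropy of dilute hard particles in equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study the Kolmogorov-Sinai entropy of a gas of hard disks or spheres beyond the first two terms of its expansion in the reduced density $n^*$.
This expansion is usually written as $h_{\mathrm{KS}}\propto N\bar\nu[-\ln n^*+B+O(n^*)]$, with $\bar\nu$ the collision frequency.
Using exact inequalities for the radius of curvature tensor and the ring expansion of kinetic theory, we find that the remainder is larger than $O(n^*)$, and we calculate its leading term.
For disks it is $-Cn^*\ln^2n^*$, with
$C=4\sqrt3/(3\pi)-2/9-\sqrt3\ln3/(2\pi)\approx0.2100$.
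For spheres it is proportional to $n^*\ln n^*$, with a coefficient given by a convergent three-body collision integral.
Both terms come from sequences in which three particles collide three or more times.
\end{abstract}

\maketitle

\section{Introduction}

The success of statistical descriptions of gases and liquids is commonly traced back to the instability of the molecular motion~\cite{dorfman,gaspard}.
A global measure of this instability is the {\em Kolmogorov-Sinai entropy} $h_{\mathrm{KS}}$, which for a closed system is the sum of the positive Lyapunov exponents.
In a dilute gas it can be calculated with kinetic theory, and one may ask whether its dependence on the density resembles that of the pressure, which has a power series, or that of the transport coefficients, which do not~\cite{DC,sengers,KO}.

For $N$ hard particles of diameter $a$ at number density $n$, in $d=2$ or $3$ dimensions, the accepted form is
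\begin{align}
h_{\mathrm{KS}}=N\bar\nu A\left[-\ln n^*+B+O(n^*)\right],
\label{eq:old}
\end{align}
where $n^*=na^d$, $\bar\nu$ is the collision frequency per particle, and the thermodynamic limit has been taken.
Van Beijeren, Dorfman, Posch and Dellago~\cite{BDPD} found $A=(d-1)/2$.
The constant $B$ was estimated by De Wijn~\cite{dW}, and more accurately by De Wijn and Van Beijeren~\cite{dWvB}.
The latter obtained $1.341$ for disks and $0.247$ for spheres, against simulation values of $1.366\pm0.005$ and $0.29\pm0.01$.
In all of this work colliding particles are taken to be uncorrelated, and the resulting error is put at $O(n^*)$.
Dorfman, Latz and Van Beijeren~\cite{DLB} derived a hierarchy of equations that contains the density corrections, but evaluated it in lowest order only.
As far as we know, such corrections have been worked out only for the Lorentz gas~\cite{KPB}.

In this paper we calculate the term that follows $B$, and find that the remainder in Eq.~(\ref{eq:old}) has to be changed.
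For disks we obtain
\begin{align}
h_{\mathrm{KS}}&=\frac{N\bar\nu}{2}\left[-\ln n^*+B-Cn^*\ln^2n^*+O(n^*\ln n^*)\right],
\label{eq:disks}\\
C&=\frac{4\sqrt3}{3\pi}-\frac29-\frac{\sqrt3}{2\pi}\ln3\approx0.2100~,
\label{eq:C}
\end{align}
and for spheres
\begin{align}
h_{\mathrm{KS}}=N\bar\nu\left[-\ln n^*+B+\frac\kappa2\,n^*\ln n^*+O(n^*)\right],
\label{eq:spheres}
\end{align}
with $\kappa>0$ given by Eq.~(\ref{eq:kappa}).
In contrast to the estimates of $B$, these coefficients involve no closure approximation for the radius of curvature tensor, because they turn out to be independent of its distribution.

The calculation is a derivation in kinetic theory, not a mathematical proof.
Our statements about the tangent dynamics of a given trajectory are exact.
For the statistics of trajectories we rely on the ring expansion, on which the logarithmic terms in the transport coefficients also rest.
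What we assume is stated in Sec.~\ref{sec:rings}.

The plan of the paper is the following.
Section~\ref{sec:dyn} recalls the dynamics in tangent space.
In Sec.~\ref{sec:ROC} we express $h_{\mathrm{KS}}$ through the radius of curvature tensor, interpret this tensor as a covariance, and classify correlated collisions.
In Sec.~\ref{sec:calc} we isolate the three-particle rings and calculate their contribution.
The results are discussed in Sec.~\ref{sec:discussion}, and Sec.~\ref{sec:conc} contains the conclusions.
Estimates and integrals are collected in three appendices.

\section{Dynamics of hard spheres in tangent space\label{sec:dyn}}

We collect here the standard formulas that we need; see Refs.~\cite{DLB,dW,dWvB} for details.
Let $\delta\vec r$ and $\delta\vec v$ be the $dN$-dimensional perturbations of the positions and velocities.
In a free flight of duration $t$, $\delta\vec r$ increases by $t\,\delta\vec v$.

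At a collision between particles $i$ and $j$, let $\hat{\bm\sigma}$ be the collision normal, $\vec u=\vec v_i-\vec v_j$ the incoming relative velocity, and $\cos\varphi=|\vec u\cdot\hat{\bm\sigma}|/u$.
The perturbations change into
\begin{align}
\delta\vec r'&=\mathcal U\,\delta\vec r~,\\
\delta\vec v'&=\mathcal U\left(\delta\vec v+\mathcal E\,\mathsf K\,\mathcal E^T\delta\vec r\right).
\label{eq:coll}
\end{align}
The orthogonal matrix $\mathcal U$ reverses the component along $\hat{\bm\sigma}$ of the relative coordinate of the pair.
The $dN\times(d-1)$ matrix $\mathcal E$ has orthonormal columns, with entries $\vec e/\sqrt2$ for particle $i$ and $-\vec e/\sqrt2$ for particle $j$, where $\vec e$ runs through a basis of the space normal to $\vec u$.
The symmetric matrix $\mathsf K$ has the eigenvalue $2u/(a\cos\varphi)$ and, for $d=3$, also $2u\cos\varphi/a$.

Brackets will denote an equilibrium average over collisions.
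At any density the velocities in this average are Maxwellian, with an additional weight $|\vec u\cdot\hat{\bm\sigma}|$.
By $\bar\nu$ we mean the exact collision frequency, which differs from its Boltzmann value by a factor $1+O(n^*)$.
With $v_0$ the thermal velocity, we define
\begin{align}
\bar\tau=\frac1{\bar\nu}~,\quad \ell=v_0\bar\tau~,\quad L=\ln\frac\ell a=-\ln n^*+O(1)~.
\end{align}
Since $\mathsf K$ scales as $v_0/a$, one has $\langle\trace\mathsf K^{-1}\rangle=O(a/v_0)$ and
\begin{align}
\langle\ln\det(\bar\tau\mathsf K)\rangle=(d-1)\left[-\ln n^*+B_K+O(n^*)\right],
\label{eq:K}
\end{align}
with $B_K$ a constant.

\section{Radius of curvature tensor\label{sec:ROC}}

\subsection{KS entropy and stretching at collisions}

Take a bundle of trajectories that start with $\delta\vec r=0$, and define the {\em radius of curvature tensor} by $\delta\vec r=\mathcal R\,\delta\vec v$.
Then $\mathcal R(0)=0$, and a free flight adds $t$ times the identity to $\mathcal R$.
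At a collision, Eq.~(\ref{eq:coll}) gives
\begin{align}
\mathsf Y&=\mathsf K^{-1}+\mathcal E^T\mathcal R\,\mathcal E~,\label{eq:Y}\\
\mathcal R'&=\mathcal U\left(\mathcal R-\mathcal R\,\mathcal E\,\mathsf Y^{-1}\mathcal E^T\mathcal R\right)\mathcal U~.
\label{eq:Rcoll}
\end{align}
The volume of the bundle in velocity space is constant during free flights, and a collision multiplies it by $\det\mathsf K\det\mathsf Y$.
Its growth rate is the KS entropy~\cite{DLB,dW,chernov}, so that
\begin{align}
h_{\mathrm{KS}}=\frac{N\bar\nu}2\left[\langle\ln\det(\bar\tau\mathsf K)\rangle+\langle\ln\det(\bar\nu\mathsf Y)\rangle\right].
\label{eq:h}
\end{align}
The first average is given by Eq.~(\ref{eq:K}).
The rest of the paper is concerned with the second.

An upper bound on $\mathsf Y$ follows from the balance of the trace of $\mathcal R$, which was used in an approximate form in Ref.~\cite{dW}.
Between collisions $\trace\mathcal R$ grows at the rate $dN$.
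Because $\mathcal E^T\mathcal R^2\mathcal E\ge(\mathcal E^T\mathcal R\,\mathcal E)^2$, a collision lowers it by at least
\begin{align}
\trace\!\left[\mathsf Y^{-1}(\mathsf Y-\mathsf K^{-1})^2\right]\ge\trace\mathsf Y-2\trace\mathsf K^{-1}~.
\end{align}
As $\trace\mathcal R$ cannot become negative, we conclude that
\begin{align}
\langle\trace\mathsf Y\rangle\le2d\,\bar\tau+2\langle\trace\mathsf K^{-1}\rangle~.
\label{eq:trace}
\end{align}

\subsection{The radius of curvature tensor as a covariance}

Equation~(\ref{eq:Rcoll}) is the update rule of a Kalman filter.
This connection between symplectic matrix products and filtering is well known~\cite{bougerol}, and here it provides a convenient way of obtaining bounds.

Fix the trajectory of the gas, and introduce an auxiliary $dN$-dimensional {\em displacement} $\vec z(t)$.
It starts at zero, performs a Brownian motion with unit variance per unit time, and is multiplied by $\mathcal U$ at every collision.
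Just before each collision $c$ we make a {\em record}
\begin{align}
\vec O_c=\bm\zeta_c+\bm\eta_c~,\qquad\bm\zeta_c=\mathcal E_c^T\vec z~,
\end{align}
where $\bm\eta_c$ is an independent Gaussian error with covariance $\mathsf K_c^{-1}$.
By the formula for conditional Gaussian distributions, the covariance of $\vec z(t)$ given all earlier records evolves in the same way as $\mathcal R(t)$.
The two are therefore equal, and $\mathsf Y_c$ is the covariance of $\vec O_c$ given the earlier records.
If $\mathcal G$ is the joint covariance of all records, it follows that
\begin{align}
\prod_c\det\mathsf Y_c=\det\mathcal G~.
\label{eq:G}
\end{align}

We shall use two properties of Gaussian variables.
Firstly, conditioning on more records can only decrease a covariance.
Secondly, the variance of a linear functional $F$ of the path $\vec z(t)$, given a set $\mathcal C$ of records, is
\begin{align}
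\var(F|\mathcal C)&=\max_{\vec z}\frac{F[\vec z]^2}{S[\vec z]}~,\label{eq:var}\\
S[\vec z]&=\int dt\,|\dot{\vec z}|^2+\sum_{c\in\mathcal C}\bm\zeta_c\cdot\mathsf K_c\bm\zeta_c~.
\end{align}
The maximum is over paths that start at zero and are reflected at the collisions.
Every trial path yields a lower bound.
A linear change of the displacement of one particle by $\vec w$, along a flight of duration $\tau$, contributes $|\vec w|^2/\tau$ to $S$.
If two colliding particles have the same displacement, the collision contributes nothing and leaves the displacement unchanged.

In particular, one may assign a number to each collision before $c$, multiply it by a fixed vector $\vec e$, and interpolate linearly along the flights.
Then $S$ is the dissipation in an electrical network in which each flight is a resistor, with resistance equal to its duration, and the initial instant is grounded.
Equation~(\ref{eq:var}) gives
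\begin{align}
\mathsf Y_c\ge\tfrac12\Omega_c\,{\bf 1}~,
\label{eq:res}
\end{align}
with $\Omega_c$ the effective resistance between the ends of the two flights that enter $c$.
This shows where to look for anomalously small values of $\mathsf Y$: at collisions between particles that are already connected by a chain of short flights.

\subsection{Collision histories at low densities\label{sec:rings}}

The collisions and flights form the vertices and edges of a graph.
A closed circuit in this graph is a {\em real ring}.
The binary collision expansion of kinetic theory also contains {\em virtual rings}, in which at least one vertex is a collision that is missed or prevented~\cite{DC,sengers,BE}.
These change the probability of a history, but do not add a circuit to it.

Consider a ring of $k\ge3$ collisions and of spatial size $\rho$, with $a<\rho<\ell$.
Once its first collision is given, $k-2$ further ones involve a new particle, and each of these has a probability of order $\rho/\ell$.
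The last one requires that two given particles be aimed at each other, which has a probability of order $(a/\rho)^{d-1}$.
The number of such rings per collision is thus of order
\begin{align}
n^*\left(\frac\rho\ell\right)^{k-3}\left(\frac a\rho\right)^{d-2}\frac{d\rho}\rho~.
\label{eq:weight}
\end{align}
For $\rho>\ell$ it is damped by collisions with other particles~\cite{KO}.
For disks, rings with $k=3$, which we call {\em triangles}, have a total weight of order $n^*L$, and longer rings have weights of order $n^*$.
For spheres, triangles have a weight of order $n^*$, and longer rings at most $n^{*2}L$.

We assume that the ring expansion is valid in its usual form, by which we mean the following.
\begin{enumerate}
\item[(i)] In lowest order the graph is a tree. Its branches are independent, with velocities and flight times distributed according to the Boltzmann equation.
\item[(ii)] The corrections are found by inserting real and virtual rings, with such branches attached to their outer flights.
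\item[(iii)] The sums over the length of a ring and over its place in the history converge, so that their order of magnitude is that of the first terms.
\end{enumerate}
Only the first of these is needed for the constant in Eq.~(\ref{eq:old}), which is
\begin{align}
B=B_K+\frac1{d-1}\langle\ln\det(\bar\nu\mathsf Y)\rangle_{\mathrm{tree}}~,
\label{eq:B}
\end{align}
evaluated with $\mathsf K^{-1}=0$.
The average is finite by Eqs.~(\ref{eq:trace}) and~(\ref{eq:res}).
Its value will not be needed.

\section{The contribution of three-particle rings\label{sec:calc}}

\subsection{Separating the rings\label{sec:blur}}

A ring affects the collisions that belong to it, and also all later ones.
Both effects can be dealt with at once by means of Eq.~(\ref{eq:G}).

We {\em blur} a record by adding $\bar\tau{\bf 1}$ to the covariance of its error.
This leaves the trajectory unchanged, and it guarantees that the corresponding $\mathsf Y$ is at least $\bar\tau$.
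For disks we blur the last collision of every real triangle.
For spheres we blur all collisions of every sequence in which three particles collide at least three times without meeting a fourth particle.
We treat one ring at a time, from the latest to the earliest.

Let $\hat{\mathsf Y}$ be the covariance of the records that are blurred in a given step, conditioned on all other records, past and future.
The determinant of $\mathcal G$ is the product of $\det\hat{\mathsf Y}$ and the determinant for the other records.
Hence this step increases $\ln\det\mathcal G$ by
\begin{align}
\delta=\ln\det\left({\bf 1}+\bar\tau\hat{\mathsf Y}^{-1}\right),
\label{eq:delta}
\end{align}
which we call the {\em deficit} of the ring.
If $\Delta$ is the sum of all deficits divided by the number of collisions, we have the exact relation
\begin{align}
\langle\ln\det(\bar\nu\mathsf Y)\rangle=\langle\ln\det(\bar\nu\mathsf Y)\rangle_{\mathrm{blur}}-\Delta~.
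\label{eq:split}
\end{align}

After blurring, no real or virtual triangle produces a large value of $|\ln\det(\bar\nu\mathsf Y)|$, so that triangles contribute in proportion to their weight only.
In Appendix~\ref{app:blur} we show this, and we estimate the longer rings and the effect of the nonzero $\mathsf K^{-1}$.
Within the ring expansion the outcome is
\begin{align}
\langle\ln\det(\bar\nu\mathsf Y)\rangle_{\mathrm{blur}}={}&(d-1)(B-B_K)\nonumber\\
&+\begin{cases}O(n^*L)&\text{if }d=2~,\\O(n^*)&\text{if }d=3~.\end{cases}
\label{eq:blur}
\end{align}
We shall see that $\Delta$ is larger than this remainder by a factor $L$.

\subsection{Displacements around a triangle}

Let the collisions $1,2,3$ of a real triangle take place at the times $-t_1$, $0$ and $t_2$.
We call the flight from $1$ to $2$ $\alpha$, that from $2$ to $3$ $\beta$, and that from $1$ to $3$ $\gamma$.
If $\alpha$ and $\beta$ belong to the same particle the triangle is a recollision, and otherwise it is a cyclic collision.
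There are six outer flights, three entering and three leaving.
The one that enters collision $2$ is called $f$.
The relative speed at collision $k$ is $u_k$, so that $u_1=|\vec v_\alpha-\vec v_\gamma|$ and $u_3=|\vec v_\beta-\vec v_\gamma|$.

The three flights close up to within one diameter at each vertex,
\begin{align}
(\vec v_\alpha-\vec v_\gamma)t_1+(\vec v_\beta-\vec v_\gamma)t_2=\vec b~,\qquad|\vec b|\le3a~.
\end{align}
Denoting by $\perp$ the part of a vector normal to $\vec v_\beta-\vec v_\gamma$, we have
\begin{align}
(\vec v_\alpha-\vec v_\gamma)_\perp=\vec b_\perp/t_1~.
\label{eq:closure}
\end{align}

At any collision we may regard $\bm\zeta$ as a vector normal to $\vec u$, and define $\theta$ and $\vec X$ by
\begin{align}
\vec z_i-\vec z_j&=-\theta\vec u+\sqrt2\,\bm\zeta~,\label{eq:theta}\\
\vec X&=\tfrac12(\vec z_i+\vec z_j)+\tfrac12\theta(\vec v_i+\vec v_j)~.
\end{align}
Thus $\theta$ is the delay of the collision and $\vec X$ the shift of its position.
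The reflection $\mathcal U$ takes $\vec u$ into the outgoing relative velocity.
Therefore, on each of the four flights that meet at the collision,
\begin{align}
\vec z=\vec X-\theta\vec v+\bm\epsilon~,\qquad|\bm\epsilon|=|\bm\zeta|/\sqrt2~,
\label{eq:leg}
\end{align}
where $\vec v$ is the velocity on that flight and $\bm\epsilon$ is linear in $\bm\zeta$.

We apply Eq.~(\ref{eq:leg}) to $\alpha$ and $\gamma$ at collision $1$, and to $\alpha$ and $\beta$ at collision $2$.
Eliminating $\vec X_1$ and $\vec X_2$, we find that just before collision $3$
\begin{align}
\vec z_\beta-\vec z_\gamma={}&(\theta_2-\theta_1)(\vec v_\alpha-\vec v_\gamma)-\theta_2(\vec v_\beta-\vec v_\gamma)\nonumber\\
&+\vec W+\vec s~.
\end{align}
Here $\vec W=\vec W_\alpha+\vec W_\beta-\vec W_\gamma$ combines the Brownian increments on the three flights, and has variance $2(t_1+t_2)$ per component.
The vector $\vec s$ is linear in $\bm\zeta_1$ and $\bm\zeta_2$, with $|\vec s|\le\sqrt2(|\bm\zeta_1|+|\bm\zeta_2|)$.
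With Eq.~(\ref{eq:closure}), the normal part of this relation is
\begin{align}
\sqrt2\,\bm\zeta_3=(\theta_2-\theta_1)\frac{\vec b_\perp}{t_1}+\vec W_\perp+\vec s_\perp~.
\label{eq:key}
\end{align}

This identity is the basis of what follows.
The displacements that the particles bring into the triangle have variances of order $\bar\tau$.
Once $\bm\zeta_1$ and $\bm\zeta_2$ have been recorded, they reach collision $3$ only through the single number $\theta_2-\theta_1$.
Moreover, this number is multiplied by $\vec b_\perp/t_1$, which is small if the triangle is much larger than a diameter.
The reason is that a change of $t_1$ rescales a triangle of point particles without opening it.

\subsection{Hard disks}

For $d=2$, $\mathsf Y$ and $\mathsf K$ are numbers.
In Appendix~\ref{app:bounds} we derive from Eqs.~(\ref{eq:var}) and~(\ref{eq:key}) that, for every real triangle,
\begin{align}
\hat Y&\ge\frac14\max\left\{\min(t_1+t_2,\tau_{\mathrm m}),\ \frac{b_\perp^2\tau_{\mathrm m}}{u_2^2t_1^2}\right\},
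\label{eq:lower}\\
\hat Y&\le Y_3\le5\left[t_1+t_2+\frac{b_\perp^2\Theta^2}{2t_1^2}+\sum_{k=1}^3\frac1{K_k}\right].
\label{eq:upper}
\end{align}
Here $\tau_{\mathrm m}$ is the duration of the shortest outer flight, and $\Theta^2$ is the variance of $\theta_2-\theta_1$ given the records before collision $3$.

Let $\rho$ be the distance, at time $0$, between the colliding pair and the particle on $\gamma$.
For $a<\rho<\ell$, the times $t_1$ and $t_2$ are of order $\rho/v_0$, $b_\perp$ is of order $a$, $\tau_{\mathrm m}$ is of order $\bar\tau$, and $\Theta^2$ is at most of order $\bar\tau/v_0^2$.
The two bounds then agree.
Both are equal to $\bar\tau(\rho/\ell+a^2/\rho^2)$, up to factors whose logarithms have bounded averages (Appendix~\ref{app:bounds}).
The mean deficit of a triangle of size $\rho$ is therefore
\begin{align}
\bar\delta(\rho)=-\ln\left(\frac\rho\ell+\frac{a^2}{\rho^2}\right)+O(1)~.
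\label{eq:deficit}
\end{align}
It is of order one at both ends of the range, and reaches its maximum of about $2L/3$ at the intermediate length $(a^2\ell)^{1/3}$.

Next we count the triangles.
We do so at their middle collision, where only the equilibrium distribution at a single instant is required.
There are two choices for $\alpha$ and two for $\beta$.
The third particle, at position $\vec r$, has the density $n\phi_{\mathrm M}(\vec v_\gamma)$, with $\phi_{\mathrm M}$ the Maxwell distribution.
It must have collided with $\alpha$, with an impact parameter $p_1$, and it must be about to collide with $\beta$, with an impact parameter $p_3$.
Both lie in $(-a,a)$.

For $\rho\gg a$ this forces $\vec v_\gamma$ to lie close to the segment between $\vec v_\alpha$ and $\vec v_\beta$, which has length $u_1+u_3$.
If its distance to the segment is $y$, the angle between $\vec v_\gamma-\vec v_\alpha$ and $\vec v_\beta-\vec v_\gamma$ is $\psi=y(1/u_1+1/u_3)$.
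With suitable signs, $p_3-p_1=\rho\psi$ plus a constant.
Hence
\begin{align}
d\vec r\,d\vec v_\gamma=\frac{d\rho}\rho\,dp_1\,dp_3\,\frac{u_1u_3}{u_1+u_3}\,du_1~.
\label{eq:jac}
\end{align}
Integration over $p_1$ and $p_3$ gives $4a^2$.
The number of triangles per collision is thus $\Gamma n^*d\rho/\rho$, with
\begin{align}
\Gamma=4\sum_{\alpha,\beta}\left\langle\int du_1\,\phi_{\mathrm M}(\vec v_\gamma)\frac{u_1u_3}{u_1+u_3}\right\rangle,
\label{eq:Gdef}
\end{align}
where the integral runs along the segment.
In Appendix~\ref{app:int} this is evaluated as
\begin{align}
\Gamma=\frac{4\sqrt3}\pi-\frac23-\frac{3\sqrt3}{2\pi}\ln3\approx0.6301~.
\label{eq:Gamma}
\end{align}

The relative error of this count is $O(a/\rho)$ from the geometry, and $O(\rho/\ell)$ from the interruption of flights by other particles.
Every deficit is at most $\ln(1+\bar\tau K_3)$, which is of order $L$.
These errors, the triangles with $\rho\lesssim a$ or $\rho>\ell$, and the $O(1)$ term in Eq.~(\ref{eq:deficit}) therefore change $\Delta$ by $O(n^*L)$.
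Substituting $\rho=\ell e^{-xL}$, we arrive at
\begin{align}
\Delta&=\Gamma n^*L^2\int_0^1dx\,\min(x,2-2x)+O(n^*L)\nonumber\\
&=\tfrac13\Gamma n^*L^2+O(n^*L)~.
\label{eq:Delta2}
\end{align}
Together with Eqs.~(\ref{eq:K}), (\ref{eq:h}), (\ref{eq:split}) and~(\ref{eq:blur}) this gives Eq.~(\ref{eq:disks}), with $C=\Gamma/3$.

\subsection{Hard spheres}

For $d=3$, Eq.~(\ref{eq:weight}) shows that the relevant sequences have a size of order $a$.
Three identical hard spheres in free space collide at most four times~\cite{MC}, so we must consider sequences of $m=3$ and $m=4$ collisions.
The first three collisions always form a triangle, because the same pair cannot collide twice in succession.

Leave out the Brownian increments during the sequence, and let $\mathsf M$ be the matrix that maps the $3d$ incoming displacements to the $m(d-1)$ components of $\bm\zeta_1,\dots,\bm\zeta_m$.
Its kernel is the neutral subspace familiar from the ergodic theory of hard balls~\cite{SC,KSS}.
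If $\bm\zeta_1=\bm\zeta_2=0$, Eq.~(\ref{eq:leg}) fixes the displacements in terms of $\vec X_1$, $\theta_1$ and $\theta_2$.
By Eq.~(\ref{eq:key}), $\bm\zeta_3=0$ then requires $\theta_1=\theta_2$, except on the null set where $\vec b_\perp=0$.
What remains are the $d$ translations and the shift along the trajectory, and these satisfy $\bm\zeta_4=0$ as well.
So $\mathsf M$ has rank $2d-1$, and the number of recorded combinations that the incoming displacements cannot reach is
\begin{align}
D=m(d-1)-(2d-1)~.
\label{eq:D}
\end{align}

In Appendix~\ref{app:bounds} we show that $\hat{\mathsf Y}$ has $2d-1$ eigenvalues of order $\bar\tau$ and $D$ eigenvalues of order $a/v_0$.
By Eq.~(\ref{eq:delta}), the mean deficit is $DL+O(1)$.
For spheres, $D=1$ if $m=3$, and $D=3$ if $m=4$.
For disks $D=m-3$, in agreement with Eq.~(\ref{eq:deficit}) at $\rho=a$.

We count each sequence at its second collision.
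Given a colliding pair and a third sphere at $(\vec r,\vec v)$ that does not overlap with it, let $m_-$ and $m_+$ be the numbers of earlier and later collisions in the isolated motion of the three.
For $m_-=1$ we have $D=2m_+-1$.
Therefore $\Delta=\kappa n^*L+O(n^*)$, with
\begin{align}
\kappa=\frac1{a^3}\left\langle\int\limits_{m_-=1,\ m_+\ge1}\!\!\!\!d\vec r\,d\vec v\;\phi_{\mathrm M}(\vec v)\,(2m_+-1)\right\rangle.
\label{eq:kappa}
\end{align}
This number is positive and finite, as shown in Appendix~\ref{app:int}.
Sequences in which a fourth particle intervenes contribute $O(n^{*2}L^2)$.
Equations~(\ref{eq:K}), (\ref{eq:h}), (\ref{eq:split}) and~(\ref{eq:blur}) now give Eq.~(\ref{eq:spheres}).

\section{Results and Discussion\label{sec:discussion}}

\subsection{Comparison with earlier work}

In both dimensions the rings lower the entropy per collision, and they do so by more than the $O(n^*)$ of Eq.~(\ref{eq:old}).
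The argument for that estimate, in Ref.~\cite{dWvB}, is that the collisions for which the low-density approximation fails form a fraction of order $n^*$.
For spheres this is so, but each three-particle ring costs an amount of order $\ln n^*$.
For disks the number of rings contains a logarithm too.

The coefficient $C$ does not follow from the number of triangles alone.
For point particles the deficit would be $\ln(\ell/\rho)$, which would give $C=\Gamma/2$.
The small misalignment $\vec b_\perp$ restores part of the stretching for $\rho<(a^2\ell)^{1/3}$, and changes the factor $1/2$ into $1/3$.

The new terms are not due to the density dependence of the collision frequency, which we have kept exact.
If its Boltzmann value is used in the prefactor instead, $C$ is unchanged, while for spheres $\kappa/2$ is replaced by $\kappa/2-5\pi/12$.

In the two-dimensional Lorentz gas, Kruis, Panja and Van Beijeren~\cite{KPB} found no squared logarithm at the corresponding order.
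There each collision resets the radius of curvature to a value of order $a$, and $Y$ is determined by the last flight, whether or not that flight closes a ring.
In a gas, displacements of the center of mass and along the relative velocity survive a collision.
An ordinary collision is strongly unstable even after a short flight, and a triangle is therefore exceptional.

\subsection{Consequences for simulations}

For disks, $Cn^*\ln^2n^*$ is about $0.045$, $0.010$ and $0.002$ at $n^*=10^{-2}$, $10^{-3}$ and $10^{-4}$.
For comparison, the best estimate of $B$ in Ref.~\cite{dWvB} differs from the simulation value by $0.025$.
These numbers indicate the scale only, as the next term is smaller by just one power of the logarithm.

We have not performed simulations, and those of Ref.~\cite{BDPD} cannot test Eq.~(\ref{eq:disks}).
They used at most 64 disks, for which the box is smaller than $\ell$ if $n^*\lesssim10^{-3}$.
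In a box larger than $\ell$, the new term should appear as a difference between molecular dynamics and a direct simulation Monte Carlo calculation with randomly drawn collision partners.

A test that requires no knowledge of $B$ is provided by the distribution of $Y$, which can be read off from the stretching factor $KY$ of each collision.
The bounds (\ref{eq:lower}) and~(\ref{eq:upper}) apply to $Y_3$ as well as to $\hat Y$.
For $n^{*2/3}\ll y\ll1$, a triangle therefore gives $\bar\nu Y<y$ if its size lies between about $ay^{-1/2}$ and $\ell y$.
The triangles add
\begin{align}
\Gamma n^*\left[\tfrac32\ln y-\ln n^*+O(1)\right]
\end{align}
to the fraction of collisions with $\bar\nu Y<y$.
This is a tail of the probability density of the form $3\Gamma n^*/(2y)$, which ends near $y=n^{*2/3}$.

\subsection{The role of the ring expansion}

The assumptions of Sec.~\ref{sec:rings} have been used in two places: in Eq.~(\ref{eq:blur}), and for the statistics of the outer flights of a ring.
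The coefficients themselves follow from three-body mechanics and the Maxwell distribution.

Assumption (iii) deserves a comment, since for transport coefficients in two dimensions it fails on account of the long-time tails~\cite{tails}.
Long rings describe hydrodynamic fluctuations.
A transport coefficient contains a time integral over the lifetime of these, proportional to $q^{-2}$ at wave number $q$, and the integral $\int d^2q/q^2$ diverges.
The KS entropy, however, is the equal-time average of $\trace\mathcal R^{-1}$~\cite{chernov,dWvB}, with no such integral.
A slow fluctuation should change it in proportion to the mean square amplitude.
For $q<1/\ell$ this is of order $n^{-1}\int d^dq\sim n^{*\,d-1}$, which lies within the remainders of Eqs.~(\ref{eq:disks}) and~(\ref{eq:spheres}).
This argument supports the assumption, but does not prove it.

\section{Conclusions\label{sec:conc}}

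We have extended the density expansion of the Kolmogorov-Sinai entropy of hard disks and spheres by one term.
The leading correction to the known form is proportional to $n^*\ln^2n^*$ for disks and to $n^*\ln n^*$ for spheres.
It arises because the collision that closes a short three-particle ring acts on displacements which the preceding collisions have already largely fixed.
For disks we have obtained the coefficient in closed form.
For spheres we have reduced it to a three-body integral, which we have not evaluated numerically.

The calculation does not give a new value for $B$.
The distribution of the radius of curvature tensor, on which $B$ depends, changes the deficit of a ring only by an amount of order one.
It will be needed for the next terms, of order $n^*\ln n^*$ for disks and $n^*$ for spheres, where the virtual rings contribute as well.
A mathematical proof of Eqs.~(\ref{eq:disks}) and~(\ref{eq:spheres}) would require control over the ring expansion at fixed density, and remains open.

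\appendix

\section{Covariance of the records of a ring\label{app:bounds}}

\subsection{Disks}

For the lower bound we use two trial paths in Eq.~(\ref{eq:var}), with $F=\zeta_3$.
Both vanish outside the triangle and its outer flights, and both have $\zeta_c=0$ for all $c\ne3$.
The bound is therefore not affected by the blurring of other records.

In the first path, the displacement on $\gamma$ grows linearly from zero to a unit vector normal to $\vec v_\beta-\vec v_\gamma$.
After collision $3$ the displacements decrease linearly to zero along the two outgoing flights.
Since $\mathcal U$ preserves the norm,
\begin{align}
\zeta_3^2=\frac12~,\qquad S\le\frac1{t_1+t_2}+\frac1{\tau_{\mathrm m}}~.
\end{align}

In the second path, the displacement on $f$ grows linearly from zero to $\vec v_\alpha-\vec v_f$, while it is zero on $\alpha$ and $\gamma$.
Then $\zeta_1=\zeta_2=0$, $\theta_1=0$ and $\theta_2=1$.
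We keep the displacement constant on $\beta$, and let it decrease linearly to zero on the three outgoing outer flights.
By Eq.~(\ref{eq:key}),
\begin{align}
\zeta_3^2=\frac{b_\perp^2}{2t_1^2}~,\qquad S\le\frac{2u_2^2}{\tau_{\mathrm m}}~.
\end{align}
The two ratios $\zeta_3^2/S$ give Eq.~(\ref{eq:lower}).

For the upper bound we drop the conditioning on later records.
Earlier records have not yet been blurred, so this gives $\hat Y\le Y_3$.
By Eq.~(\ref{eq:key}), $O_3$ is a sum of five terms, proportional to $\theta_2-\theta_1$, $W_\perp$, $\zeta_1$, $\zeta_2$ and $\eta_3$.
The coefficients of $\zeta_1$ and $\zeta_2$ are at most one in magnitude.
The variance of $W_\perp/\sqrt2$ is at most $t_1+t_2$, and that of $\zeta_k$, given $O_k$, is at most $1/K_k$.
The variance of a sum of five terms is at most five times the sum of their variances, and Eq.~(\ref{eq:upper}) follows.

It remains to check that the factors omitted in Eq.~(\ref{eq:deficit}) have logarithms with bounded averages.
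Let $\mathcal R_k$ be the block of $\mathcal R$ for the pair that enters collision $k$.
Equation~(\ref{eq:theta}) gives
\begin{align}
\Theta^2\le4\left(\trace\mathcal R_1/u_1^2+\trace\mathcal R_2/u_2^2\right),
\end{align}
and $\trace\mathcal R_2$ is at most $\trace\mathcal R_1+2t_1$ plus the trace of the block for $f$.
Thus only the blocks on the three entering flights occur, and these are estimated in Appendix~\ref{app:blur}.
The outer flight times are exponentially distributed, with velocity-dependent rates of order $\bar\nu$.
Furthermore $t_1\approx\rho/u_1$, $t_2\approx\rho/u_3$ and $|b_\perp|\approx\rho|\psi|$.
In the measure of Eq.~(\ref{eq:jac}), $p_1/a$ and $p_3/a$ are uniform, so that $b_\perp/a$ has a bounded density.
The logarithms of $|b_\perp|/a$, of the speeds and of the cosines of the angles of incidence are therefore integrable, uniformly in $\rho$.

\subsection{Spheres}

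Any incoming displacement $\vec z$ of the three particles can be built up on the entering flights, kept constant on the inner flights, and removed on the leaving ones.
The cost is $S\le2|\vec z|^2/\tau_{\mathrm m}$, and no other record is affected.
By Eq.~(\ref{eq:var}),
\begin{align}
\hat{\mathsf Y}\ge\tfrac12\tau_{\mathrm m}\mathsf M\mathsf M^T+g_-{\bf 1}~,
\end{align}
where $g_-$ is the smallest eigenvalue of the $\mathsf K_k^{-1}$.
Conditioning only on the records before the sequence, we have on the other hand
\begin{align}
\hat{\mathsf Y}\le(\trace\mathcal R_{\mathrm{in}})\,\mathsf M\mathsf M^T+g_+{\bf 1}~.
\end{align}
Here $\mathcal R_{\mathrm{in}}$ is the block of $\mathcal R$ for the three entering particles.
The constant $g_+$, which accounts for the increments and errors within the sequence, is $m$ times its duration plus the largest eigenvalue of the $\mathsf K_k^{-1}$.

Consequently, $D$ eigenvalues of $\hat{\mathsf Y}$ lie between $g_-$ and $g_+$.
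The others lie between $\tau_{\mathrm m}\mu^2/2$ and $m\trace\mathcal R_{\mathrm{in}}+g_+$, where $\mu$ is the smallest nonzero singular value of $\mathsf M$.

To bound $\mu$, note that by Eq.~(\ref{eq:leg}) the incoming displacements differ from the neutral vector $\vec X_1-\theta_1\vec v$ by terms of order $|\mathsf M\vec z|$, and by $(\theta_2-\theta_1)(\vec v_\alpha-\vec v_f)$ on $f$.
By Eq.~(\ref{eq:key}), $|\theta_2-\theta_1|$ is at most a constant times $t_1|\mathsf M\vec z|/|\vec b_\perp|$.
Hence
\begin{align}
\mu^{-1}\le\mathrm{const}\,\left(1+u_2t_1/|\vec b_\perp|\right).
\end{align}
For a sequence of size $\rho$, the mean deficit thus differs from $DL$ by $O(1+\ln(\rho/a))$.
This is integrable with the weight (\ref{eq:weight}).

\section{Collision integrals\label{app:int}}

We set $v_0=1$, and write $g$ for the one-dimensional unit Gaussian.
Define
\begin{align}
I_{jk}=\!\!\int\limits_{x_1>x_2>x_3}\!\!\!\frac{[(x_1-x_2)(x_2-x_3)]^j}{(x_1-x_3)^k}\prod_{i=1}^3g(x_i)\,dx_i~.
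\end{align}
In the plane normal to $(1,1,1)$ we use polar coordinates $(r,\chi)$.
The region of integration is $|\chi|<\pi/6$, the measure is $re^{-r^2/2}dr\,d\chi/(2\pi)$, and
\begin{align}
x_1-x_3&=\sqrt2\,r\cos\chi~,\\
(x_1-x_2)(x_2-x_3)&=2r^2\left(\cos^2\chi-\tfrac34\right).
\end{align}
Over this interval the integrals of $\sec\chi$, $\cos\chi$, $\cos^2\chi$ and $\cos^3\chi$ are $\ln3$, $1$, $\pi/6+\sqrt3/4$ and $11/12$.
This gives
\begin{align}
I_{10}&=\frac{\sqrt3}{2\pi}-\frac16~,\\
I_{11}&=\frac1{2\sqrt\pi}\left(1-\frac34\ln3\right),\\
I_{21}&=\frac3{\sqrt\pi}\left(\frac9{16}\ln3-\frac7{12}\right).
\end{align}
In the average over the middle collision, the normalized weight is $\sqrt\pi\,w$, where $w>0$ is the speed of approach along $\hat{\bm\sigma}$.

For a recollision of disks, $\vec v_\alpha-\vec v_\beta$ is parallel to $\hat{\bm\sigma}$, and $w=u_1+u_3$.
The components of $\vec v_\alpha$, $\vec v_\gamma$ and $\vec v_\beta$ along $\hat{\bm\sigma}$ play the roles of $x_1$, $x_2$ and $x_3$.
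The tangential component of $\vec v_\gamma$ must equal that of $\vec v_\alpha$, which gives a factor $\int g^2=1/(2\sqrt\pi)$.
The average in Eq.~(\ref{eq:Gdef}) is then
\begin{align}
J_{\mathrm r}=\tfrac12I_{10}~.
\end{align}

For a cyclic collision, $\vec v_\beta$ has the normal component $y$ of $\vec v_\alpha$ and the tangential component of $\vec v_f$.
The segment is now tangential, and its two orientations give $2I_{11}$.
With $y'$ the normal component of $\vec v_f$, the remaining factor is
\begin{align}
\sqrt\pi\int_{y>y'}dy\,dy'\,(y-y')\,g(y)^2g(y')=\frac{\sqrt3}{4\sqrt\pi}~,
\end{align}
so that
\begin{align}
J_{\mathrm c}=\tfrac12\sqrt{3/\pi}\;I_{11}~.
\end{align}
Each type occurs for two of the four choices of $\alpha$ and $\beta$.
Hence $\Gamma=8(J_{\mathrm r}+J_{\mathrm c})$, which is Eq.~(\ref{eq:Gamma}).

For spheres the impact parameters and the deviation of $\vec v_\gamma$ from the segment are two-dimensional.
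For $\rho\gg a$, Eq.~(\ref{eq:jac}) becomes
\begin{align}
d\vec r\,d\vec v_\gamma=\frac{d\rho}{\rho^2}\,d\vec p_1\,d\vec p_3\left(\frac{u_1u_3}{u_1+u_3}\right)^2du_1~.
\end{align}
The scattering of spheres is isotropic, so the four choices of $\alpha$ and $\beta$ contribute equally.
For a recollision the velocity average is $\sqrt\pi\,I_{21}/(4\pi)$, and the impact parameters give $(\pi a^2)^2$.
The number of large triangles per collision is therefore
\begin{align}
3\pi\left(\frac9{16}\ln3-\frac7{12}\right)n^*\frac{a\,d\rho}{\rho^2}\approx0.326\,n^*\frac{a\,d\rho}{\rho^2}~.
\end{align}
This is positive and integrable at large $\rho$.
Since every sequence in Eq.~(\ref{eq:kappa}) begins with a triangle and has $1\le2m_+-1\le3$, it follows that $0<\kappa<\infty$.

\section{Estimates after blurring\label{app:blur}}

We first bound $\mathcal R$ on a Boltzmann branch, again with $v_0=1$.
On a tree the block $\mathcal R_{ij}$ between two colliding particles vanishes, and $\vec v_j$ is independent of $\mathcal R_{ii}$.
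For any unit vector, the average over $\vec v_j$ of $u$ times the square of its projection normal to $\vec u$ is at least a constant times $1/(1+v_i)$.
Equation~(\ref{eq:trace}) then implies that $\bar\nu\trace\mathcal R_{ii}/(1+v_i)$ has a bounded mean.
So $\ln(1+\bar\nu\trace\mathcal R_{ii})$ has bounded moments, also when it is weighted with a power of the speed, as it is on a flight that enters a ring.
Within a ring, the trace of the block of the participating particles increases only by free flight.
Hence the positive part of $\ln\det(\bar\nu\mathsf Y)$ has a bounded average on any ring.

For the negative part we use Eq.~(\ref{eq:res}), which remains valid after blurring.
If the removal of a set of flights separates the two ends of the flights entering $c$, then
\begin{align}
\Omega_c\ge\Big(\sum_{\mathrm{removed}}1/\tau\Big)^{-1}~.
\end{align}
There are three cases.

If $c$ does not close a real ring, the flights to be removed can all be chosen among the outer flights of the inserted ring, or on the Boltzmann branches.
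Their durations are of order $\bar\tau$, and $\ln(\bar\nu\Omega_c)$ is bounded below on average.
This covers the virtual rings, however short their flights.

If $c$ has been blurred, $\mathsf Y_c\ge\bar\tau{\bf 1}$.

If $c$ closes a real ring of size $\rho$ that has not been blurred, we remove the longest flight of the ring as well.
This gives $-\ln(\bar\nu\Omega_c)\le\ln(\ell/\rho)+O(1)$ on average.
Such a ring involves at least four particles, and has at most the weight (\ref{eq:weight}) with $k=4$.
Its contribution is $O(n^*)$ for disks and $O(n^{*2}L^2)$ for spheres.

Thus the three-particle rings contribute no more than a bounded multiple of their weight, which is of order $n^*L$ for disks and $n^*$ for spheres.
Excluded-volume correlations add $O(n^*)$.

Finally we must restore $\mathsf K^{-1}$, which was set to zero in Eq.~(\ref{eq:B}).
As $\ln\det\mathcal G$ is increasing and concave in $\mathcal G$, this raises the tree average by at most $\langle\trace\mathsf K^{-1}\hat{\mathsf Y}^{-1}\rangle$.
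Here $\hat{\mathsf Y}$ is the covariance of a single record given all others, at $\mathsf K^{-1}=0$.
A displacement $\vec w$ on a flight of duration $\tau$ next to this collision can be spread over that flight and the three beyond it, at the cost $|\vec w|^2/\tau^*$, with
\begin{align}
\tau^*=\tau+\left(1/\tau_1'+1/\tau_2'+1/\tau_3'\right)^{-1}~.
\end{align}
By Eq.~(\ref{eq:var}), $\hat{\mathsf Y}$ is at least half the smallest of the four values of $\tau^*$.
For $\tau^*$ to be small two independent flight times must be small, so the mean of $1/\tau^*$ is finite and of order $\bar\nu$.
The correction is therefore $O(\bar\nu a/v_0)=O(n^*)$, without a logarithm.
With assumption (iii), these estimates give Eq.~(\ref{eq:blur}).

\end{document}
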